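\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Zo}{\mathcal{Z}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\corank}{\operatorname{corank}}
\newcommand{\lw}{\operatorname{lw}}
\numberwithin{equation}{section}

\title[Quantum algebras as finite modules over their centres]{Quantum algebras with a PBW-basis as finite modules over their centres}
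\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quantum algebras with a PBW-basis acquire a large centre at roots of unity. Either all but finitely many of the specialisations at roots of unity are finite modules over their centres, or only finitely many satisfy a polynomial identity. The first case occurs exactly when the centre of the generic quotient division algebra has transcendence degree equal to the corank of the commutation matrix, and so always when this matrix is non-singular. The specialisations are then free Frobenius extensions whose Nakayama automorphism is induced by a normal element. The dichotomy extends to all algebras with a normal quantum toric degeneration.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Brown, Gordon and Stroppel \cite{BGS} derived the Frobenius property of quantum groups at roots of unity from two ingredients, a PBW-basis and a large central subalgebra, and raised the question of an axiomatic treatment \cite[1.6]{BGS}. Launois and Topley \cite{LT} have since given a general method for passing from these ingredients to the Frobenius property. The large centre, on which the whole finite dimensional representation theory rests, has remained an input which is established separately for each family of algebras. It cannot come for free, as the Weyl algebra shows. Our aim is to decide exactly when a PBW-basis produces it.

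\subsection{}\label{setting}
Let $\cO$ be obtained from $\mC[q^{\pm1}]$ by inverting a non-zero polynomial, let $\Lambda=(\lambda_{ij})$ be a skew-symmetric $n\times n$ integer matrix, and let $0\leq r\leq n$. A \emph{quantum PBW algebra} with matrix $\Lambda$ is an $\cO$-algebra $\cA$ with a basis of ordered monomials $X_1^{m_1}\cdots X_n^{m_n}$, $m\in\mN^r\times\mZ^{n-r}$, such that
\[
X_iX_j=q^{\lambda_{ij}}X_jX_i+\text{terms of lower degree}.
\]
Here $X_i$ has some degree $d_i\in\mN$, with $d_i=0$ for $i>r$. Nothing else is assumed about the lower terms. Algebras whose relations are triangular for a monomial order, such as $U_q(\mg)$ and its Borel subalgebras, can be put in this form \cite{BGL}. We write $\cA(\zeta)$ for the specialisation at $q=\zeta$.

\subsection{}\label{mainA}
Our main result reads off the behaviour at roots of unity from the generic algebra.

\begin{theorem}
Let $\cA$ be a quantum PBW algebra with matrix $\Lambda$, and let $Q$ be its quotient division algebra. Then $\trdeg_{\mC(q)}Z(Q)\leq\corank\Lambda$, and the following are equivalent.
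\begin{enumerate}[(a)]
\item $\trdeg_{\mC(q)}Z(Q)=\corank\Lambda$.
\item $\cA(\zeta)$ satisfies a polynomial identity for infinitely many roots of unity $\zeta$.
\item $\cA(\zeta)$ is a finite module over its centre for all but finitely many roots of unity $\zeta$.
\end{enumerate}
\end{theorem}

Thus the Casimir elements at generic $q$ force the much larger centre at roots of unity, and conversely. The equivalence of (b) and (c) fails for general finitely generated algebras, see Section~\ref{examples}.

\subsection{}\label{mainB}
When $\Lambda$ is non-singular no Casimir elements are needed, and not even a family is needed.

\begin{theorem}
Let $k$ be a field and $\zeta\in k$ a root of unity whose order does not divide $\det\Lambda$. Let $B$ be the skew polynomial algebra with relations $x_ix_j=\zeta^{\lambda_{ij}}x_jx_i$, graded by giving the $x_i$ arbitrary degrees in $\mN$. Then every filtered algebra $A$ with $\gr A=B$ is a finite module over its centre. Moreover $\gr Z(A)=Z(B)$, and $A$ and $B$ have the same PI-degree.
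\end{theorem}

\subsection{}
The proofs take place in a microlocalisation of the algebra, where we try to correct the generators, one order at a time, until they $q$-commute. The first obstruction is a bivector field with central coefficients. We show that it does not depend on the choices made. Computing it separately along each coordinate hyperplane then shows that it has at most simple poles, and this bounds the order at which it can appear \emph{independently of $q$}. So one finite calculation settles all orders and almost all roots of unity. When there is no obstruction we descend central and normal elements from the microlocalisation to the algebra itself.

\subsection{}
Most of the argument applies to algebras \emph{of toric type}, those whose associated graded algebra is a twisted algebra of a normal affine monoid. Such degenerations are common, see \cite{Ca,RZ}. In detail we prove the following.
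\begin{enumerate}
\item (Theorem~\ref{gap}) If an algebra of toric type is obstructed, then it is so at an order bounded in terms of the monoid and its grading alone.
\item (Theorem~\ref{PI}) In characteristic zero, an algebra $A$ of toric type is PI if and only if it is unobstructed and its commutation constants are roots of unity. It is then finite over its centre, $\gr Z(A)=Z(\gr A)$, and $A$ has the PI-degree of $\gr A$.
\item (Theorem~\ref{casimir}) In characteristic zero, an algebra with a PBW-basis is unobstructed if and only if the centre of its quotient division algebra is as large as possible.
\item (Theorem~\ref{family}, Corollary~\ref{dichotomy}) In a family of algebras of toric type, the members over a dense open set are all obstructed or all unobstructed.
\item (Theorem~\ref{frobenius}) An unobstructed algebra with a PBW-basis at a root of unity is a free Frobenius extension. Its Nakayama automorphism is conjugation by a normal element with leading term $x_1\cdots x_r$, and whether it is Calabi-Yau depends only on $\gr A$.
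\end{enumerate}

\subsection{}
Large centres were found for $U_q(\mg)$ by De Concini and Kac \cite{DCK}. The comparison of PI-degrees with those of the associated graded algebra goes back to De Concini and Procesi \cite{DCP}. General results exist for iterated Ore extensions under hypotheses on the skew derivations, due to Panov \cite{Pa}, Haynal \cite{Hn} and Leroy and Matczuk \cite{LM}, and many further examples are treated individually in \cite{GG}. For commutative $\gr A$, statement (2) says that a PI deformation is commutative, which is a case of a theorem of Etingof \cite{Et}.

The closest precedent for Theorem~\ref{mainB} that we know is the theorem of Rains \cite[\S2]{Ra} that the centre survives in filtered deformations of elliptic algebras at torsion points. The idea of measuring the loss of the centre by a Poisson bracket is Hayashi's \cite{Ha}. That the ramification of an order constrains this bracket is known from work of Artin \cite{Ar}, Ingalls \cite{In} and Brown and Gordon \cite{BG}. Completed quantum tori were used by Yakimov \cite{Ya} to study automorphisms. The Hochschild weights needed in Section~\ref{autlift} are those used by Matviichuk, Pym and Schedler \cite{MPS}. For symmetric CGL extensions, Goodearl and Yakimov \cite{GY} showed that the Nakayama automorphism is induced by a normal element.

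\subsection{}
There are two limits to our results. The Cherednik and Hecke algebras of \cite{BGS} are not of toric type and are not treated. The criterion by transcendence degree is proved only for algebras with a PBW-basis; for general monoids we prove the dichotomy and the finite criterion (1).

\subsection{}
Throughout, $k$ is a field, of any characteristic unless we say otherwise. Filtrations on algebras are ascending, exhaustive and zero in negative degrees, except on localisations and completions. The centre of a ring $R$ is $Z(R)$.

\section{Algebras of toric type}

\subsection{Definition}\label{def}
Let $M$ be a lattice of rank $n$, and let $T=\bigoplus_{m\in M}kx^m$ be a quantum torus, that is, a twisted group algebra of $M$. Thus $x^ax^b\in k^\times x^{a+b}$ and
\[
x^ax^b=\chi(a,b)\,x^bx^a
\]
for an alternating bicharacter $\chi$. The \emph{weights} of an element of $T$ are the $m$ for which $x^m$ occurs in it. Put
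\[
L=\{m\in M:\chi(m,-)=1\},\qquad\text{so that}\qquad Z(T)=\bigoplus_{m\in L}kx^m .
\]
Let $\tau_a$ be conjugation by $x^a$, so $\tau_a(x^m)=\chi(a,m)x^m$. Let $\pi:T\to Z(T)$ be the projection which kills the non-central monomials. It is $Z(T)$-linear, and $\pi\tau_a=\pi$.

Let $S\subseteq M$ be the set of lattice points of a rational polyhedral cone of dimension $n$, which may contain lines. For a facet $F$ let $n_F:M\to\mZ$ be the primitive inner normal, so that $S$ is defined by the inequalities $n_F\geq0$. If $s\in S$ lies in the relative interior of $F$ then
\begin{equation}\label{halfspace}
S+\mZ s=\{m\in M:n_F(m)\geq0\}.
\end{equation}
Fix an additive map $\deg:M\to\mZ$ which is non-negative on $S$. It grades $T$ and its subalgebra $B=\bigoplus_{m\in S}kx^m$. Since $\deg$ lies in the dual cone we can write
\begin{equation}\label{e0}
\deg=\sum_Fc_Fn_F\quad\text{with }c_F\geq0,\qquad\text{and we set}\qquad e_0=\sum_Fc_F .
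\end{equation}

A filtered $k$-algebra $A$ is \emph{of toric type} if $\gr A=B$ for such data. It is \emph{of PBW type} if moreover $M=\mZ^n$ and $S=\mN^r\times\mZ^{n-r}$. The fibres of a quantum PBW algebra are of PBW type. From now on $A$ denotes an algebra of toric type.

\subsection{A lemma on weights}\label{weights}
The following fact will allow us to return from $T$ to $B$.

\begin{lemma}
Let $t,v\in M$ with $\chi(t,v)=1$ and $v-t\notin L$. Suppose that $\chi(v-t,s)=1$ for all $s\in S$ such that $v+s\notin S$. Then $v\in S$.
\end{lemma}

\begin{proof}
Suppose that $n_F(v)<0$. The character $\psi=\chi(v-t,-)$ is then trivial on $S\cap\ker n_F$, which generates $\ker n_F$ by \eqref{halfspace}. Also $\psi(v)=1$. If $n_F(v)=-1$ it follows that $\psi=1$. If $n_F(v)\leq-2$, use \eqref{halfspace} to find $s\in S$ with $n_F(s)=1$. Then $\psi(s)=1$, and again $\psi=1$. This contradicts $v-t\notin L$.
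\end{proof}

\subsection{Microlocalisation}\label{micro}
The algebra $B$ is a finitely generated noetherian domain, and hence so is $A$. Let $Q$ be the quotient division algebra of $A$. The filtration degree extends to $Q$ by $\deg(ab^{-1})=\deg a-\deg b$, and we let $\widehat Q$ be the completion. For $f\in\widehat Q$ of degree at most $d$ we write $[f]_d$ for its class in the degree $d$ part of $\gr\widehat Q$. The \emph{symbol} $\sigma(f)=[f]_{\deg f}$ of a non-zero element is multiplicative. We shall often use that an element of $A$ of negative degree is zero.

Let $y\in B$ be a non-zero homogeneous normal element, and choose $Y\in A$ with symbol $y$. Let $A_y$ be the closure of $\bigcup_{j\geq0}AY^{-j}$ in $\widehat Q$.

\begin{lemma}
The set $A_y$ is a ring with $\gr A_y=B[y^{-1}]$. Any element of $A_y$ whose symbol is a unit of $B[y^{-1}]$ is a unit. If $y$ is a unit of $B[y'^{-1}]$ then $A_y\subseteq A_{y'}$.
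\end{lemma}

\begin{proof}
Let $a\in A$. Since $y$ is normal, $aY=Ya'+a''$ with $a',a''\in A$ and $\deg a''<\deg a+\deg Y$. Hence
\begin{equation}\label{ore}
Y^{-1}a=a'Y^{-1}+(Y^{-1}a'')Y^{-1},
\end{equation}
and the last term has smaller degree than $Y^{-1}a$. Iterating, we get $Y^{-1}a\in A_y$, so $A_y$ is a ring. Passing to a closure creates no new symbols, so $\gr A_y=B[y^{-1}]$. The statement on units follows from the geometric series, and it implies the last statement.
\end{proof}

We take $y=x^s$ in two cases. For $s$ in the interior of $S$ we get a ring $R$ with $\gr R=T$. For $s$ in the relative interior of a facet $F$ we get a ring $R_F$ with
\[
A\subseteq R_F\subseteq R,\qquad \gr R_F=\bigoplus_{n_F(m)\geq0}kx^m .
\]

\section{The obstruction}
This section compares $R$ with the quantum torus $T$. We attach an invariant to the first order at which they differ, and prove that this order is at most $e_0$.

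\subsection{Frames}\label{frames}
For $e\geq1$ put $U_e=\{u\in R:\deg(u-1)\leq-e\}$. This is a normal subgroup of $R^\times$, and the map $u\mapsto\langle u\rangle_e=[u-1]_{-e}$ identifies $U_e/U_{e+1}$ with the additive group $T_{-e}$. Conjugation by an element with symbol $x^a$ acts on this quotient by $\tau_a$.

A \emph{frame of order $e$} is a family $(X_m)_{m\in M}$ in $R$ such that
\[
\sigma(X_m)=x^m\qquad\text{and}\qquad X_aX_b\in k^\times U_eX_{a+b}\quad\text{for all }a,b\in M.
\]
The scalars here are necessarily the structure constants of $T$. Any family of lifts of the $x^m$ is a frame of order $1$, and a frame of order $e+1$ is also one of order $e$. Every element of $R$ is a convergent sum $\sum_mf_mX_m$ with unique coefficients $f_m\in k$.

For a frame of order $e$ the commutators
\[
c(a,b)=\chi(a,b)^{-1}X_aX_bX_a^{-1}X_b^{-1}
\]
lie in $U_e$. Conversely, let $\ve_1,\dots,\ve_n$ be a basis of $M$, and let $X_i\in R$ be lifts of the $x^{\ve_i}$ whose commutators $c_{ij}=c(\ve_i,\ve_j)$ lie in $U_e$. Then the ordered Laurent monomials in the $X_i$, suitably rescaled, form a frame of order $e$. We call it the frame \emph{generated} by the $X_i$.

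The \emph{form} of a frame of order $e$ is
\[
\beta:M\times M\longrightarrow Z(T)_{-e},\qquad\beta(a,b)=\pi\langle c(a,b)\rangle_e .
\]
Multiplying $X_a$ by $u\in U_e$ changes $\langle c(a,b)\rangle_e$ by $(1-\tau_b)\langle u\rangle_e$, which is killed by $\pi$. Together with the identity $[fg,h]=f[g,h]f^{-1}[f,h]$ for group commutators, this shows that $\beta$ is biadditive. It is clearly alternating.

\subsection{Independence of the frame}\label{indep}
\begin{lemma}
Any two frames of order $e$ have the same form.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be the frames, and suppose that $X'_m\in U_fX_m$ for all $m$. This holds for $f=1$. If $f\geq e$ the forms agree by the remark just made. So it is enough, when $f<e$, to replace $X$ by a frame of order $e$ which has the same form as $X$ and agrees with $X'$ modulo $U_{f+1}$.

Put $u(m)=\langle X'_mX_m^{-1}\rangle_f$. Since both frames have order greater than $f$, we have $u(a+b)=u(a)+\tau_au(b)$. Hence only finitely many weights occur in the $u(m)$, and
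\[
(\tau_a-1)u(b)=(\tau_b-1)u(a).
\]
For a weight $w\notin L$, choose $a$ with $\chi(a,w)\neq1$ and solve this equation for the $w$-component of $u(b)$. We obtain
\[
u(m)=(1-\tau_m)v+\varphi(m),
\]
where $v\in T_{-f}$ and $\varphi:M\to Z(T)_{-f}$ is additive.

Take a basis $(\ve_i)$ of $M$. Let $z_i\in U_f$ be obtained from $1+\varphi(\ve_i)$ by replacing each $x^w$ in $\varphi(\ve_i)$ by $X_w$. For $w\in L$ we have $X_aX_wX_a^{-1}=c(a,w)X_w$. As the weights in question have negative degree, the $z_i$ commute with each other and with all $X_a$ modulo $U_{e+1}$. Choose $g\in U_f$ with $\langle g\rangle_f=v$; conjugation by $g$ is trivial on $U_e/U_{e+1}$. The elements
\[
g\,z_1^{m_1}\cdots z_n^{m_n}X_m\,g^{-1},\qquad m=\textstyle\sum_im_i\ve_i,
\]
form the required frame.
\end{proof}

We may therefore speak of the \emph{form of order $e$} of $A$ whenever a frame of order $e$ exists. It vanishes if there is a frame of order $e+1$.

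\subsection{Improving a frame}\label{improve}
Let $X_1,\dots,X_n$ generate a frame of order $e$, and put $\gamma_{ij}=\langle c_{ij}\rangle_e$. For each weight $w\notin L$ occurring in some $\gamma_{ij}$, choose an index $l(w)$ with $\chi(\ve_{l(w)},w)\neq1$. Writing $\gamma^w$ for the $w$-component of $\gamma\in T$, set
\[
v_j=\sum_{w\notin L}\frac{\gamma_{l(w),j}^{\,w}}{1-\chi(\ve_{l(w)},w)} .
\]

\begin{lemma}
If $u_j\in U_e$ and $\langle u_j\rangle_e=v_j$, then replacing each $X_j$ by $u_jX_j$ replaces $\gamma_{ij}$ by $\pi\gamma_{ij}=\beta(\ve_i,\ve_j)$. In particular, if $\beta=0$ the new frame has order $e+1$.
\end{lemma}

\begin{proof}
Rewriting $X_iX_jX_l$ in terms of $X_lX_jX_i$ in the two possible ways gives
\[
(\tau_i-1)\gamma_{jl}+(\tau_j-1)\gamma_{li}+(\tau_l-1)\gamma_{ij}=0,
\]
where $\tau_i=\tau_{\ve_i}$. The substitution adds $(\tau_i-1)v_j-(\tau_j-1)v_i$ to $\gamma_{ij}$. By the displayed identity with $l=l(w)$, this cancels $\gamma_{ij}^w$ for every $w\notin L$.
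\end{proof}

We call $A$ \emph{unobstructed} if it has frames of every order, and \emph{obstructed} otherwise. In the second case there is a largest $e$ for which a frame of order $e$ exists. By the lemma the form $\beta$ of that order is non-zero. We call it the \emph{obstruction}, and write
\[
\beta=\sum_{w\in L,\ \deg w=-e}\beta_wx^w,
\]
where the $\beta_w$ are $k$-valued alternating forms on $M$.

\subsection{The poles of the obstruction}\label{poles}
\begin{proposition}
Let $A$ be obstructed, let $\beta_w\neq0$, and let $F$ be a facet. Then $n_F(w)\geq-1$. If $n_F(w)=-1$, then $\beta_w$ vanishes on $\ker n_F\times\ker n_F$.
\end{proposition}

\begin{proof}
Choose a basis of $M$ with $n_F(\ve_1)=1$ and $n_F(\ve_j)=0$ for $j>1$. Each $x^{\ve_i}$ has lifts in $R_F$. Choose such lifts $X_i$ so that they generate a frame of the largest possible order $f$. The element $(c_{ij}-1)X_jX_i$ is a linear combination of $X_iX_j$ and $X_jX_i$, so it lies in $R_F$. Therefore
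\begin{equation}\label{regular}
n_F(w'+\ve_i+\ve_j)\geq0\qquad\text{for every weight }w'\text{ of }\gamma_{ij}.
\end{equation}
As $\gamma_{11}=0$, these weights all satisfy $n_F(w')\geq-1$.

Suppose that $n_F(w')=-1$ and $\chi(\ve_j,w')=1$ for all $j>1$. Then $w',\ve_2,\dots,\ve_n$ generate $M$ and $\chi(w',w')=1$, so $w'\in L$. Hence in Section~\ref{improve} we can choose $l(w')>1$ whenever $n_F(w')=-1$. With this choice \eqref{regular} shows that $v_jx^{\ve_j}\in\gr R_F$, so we can choose $u_j$ with $u_jX_j\in R_F$. By Lemma~\ref{improve} and the maximality of $f$, the form of our frame is non-zero.

By Lemma~\ref{indep} there is then no frame of order $f+1$ in $R$, and the form of our frame is the obstruction. So $\beta(\ve_i,\ve_j)=\pi\gamma_{ij}$, and both assertions follow from \eqref{regular}.
\end{proof}

\subsection{The bound}\label{gap}
\begin{theorem}
Let $A$ be obstructed, with obstruction $\beta$ of order $e$, and let $\beta_w\neq0$.
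\begin{enumerate}
\item We have $e\leq e_0$. Thus an algebra of toric type which has a frame of order greater than $e_0$ is unobstructed.
\item There is a facet $F$ with $n_F(w)=-1$, and $\beta_w(-,w)\neq0$.
\item If $A$ is of PBW type, then one or two of the coordinates $w_1,\dots,w_r$ equal $-1$, and the rest are non-negative.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $0<e=-\sum_Fc_Fn_F(w)$. By Proposition~\ref{poles} this gives (1), and a facet with $n_F(w)=-1$. Now $M=\ker n_F\oplus\mZ w$ and $\beta_w$ vanishes on the first summand, so $\beta_w(-,w)\neq0$. In (3), choose standard basis vectors with $\beta_w(\ve_j,\ve_l)\neq0$. If $i\leq r$ and $w_i=-1$, the proposition forces $i\in\{j,l\}$.
\end{proof}

So whether $A$ is obstructed is decided by at most $e_0$ applications of Lemma~\ref{improve}.

\section{The centre}
Here we show that all central elements of $B$ lift to $A$ when $A$ is unobstructed, and that in characteristic zero an obstruction makes the centre strictly smaller.

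\subsection{Lifting normal elements}\label{lift}
\begin{proposition}
Let $A$ be unobstructed and $t\in S$. Suppose that $\tau$ is a diagonalisable filtered automorphism of $A$ with $\gr\tau=\tau_t$. Then there is $Y\in A$ with $\sigma(Y)=x^t$ and $Yb=\tau(b)Y$ for all $b\in A$.
\end{proposition}

\begin{proof}
The automorphism $\tau$ extends to $\widehat Q$ and preserves $R$. Each $x^s$ with $s\in S$ lifts to a $\tau$-eigenvector in $A$. Taking quotients, we lift the $x^{\ve_i}$ to eigenvectors $X_i\in R$. Their commutators are fixed by $\tau$, so the weights $w$ in Section~\ref{improve} satisfy $\chi(t,w)=1$. If we take $u_j-1$ to be a linear combination of the corresponding $X_w$, then the improved generators are again eigenvectors. All the forms of $A$ vanish, so for every $N$ we obtain a frame of order $N$ with
\[
\tau(X_m)=\chi(t,m)X_m\qquad\text{for all }m\in M.
\]
Fix generators $b_1,\dots,b_p$ of $A$, and take $N>\deg t+\deg b_j$ for all $j$.

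Let $Y\in A$ be any $\tau$-invariant element with symbol $x^t$. Expand it in the frame and write $Y=Y'+Y''$, where $Y'$ collects the terms $X_m$ with $m\in t+L$. For such $m$ we have $X_mX_a=c(m,a)\tau(X_a)X_m$. Hence
\begin{equation}\label{estimate}
\deg\big(Y'b-\tau(b)Y'\big)\leq\deg t+\deg b-N\qquad\text{for all }b\in R.
\end{equation}

Suppose that $\deg Y''>\deg t-N$, and put $y=\sigma(Y'')$. Let $s\in S$ and let $b\in A$ have symbol $x^s$. By \eqref{estimate}, the element $Yb-\tau(b)Y$ of $A$ has degree at most $\deg y+\deg s$, and its class in that degree is
\[
yx^s-\chi(t,s)x^sy .
\]
This class must lie in $B$. So each weight $v$ of $y$ satisfies $\chi(v-t,s)=1$ whenever $v+s\notin S$. Moreover $v-t\notin L$ by construction, and $\chi(t,v)=1$ because $Y$ is invariant. By Lemma~\ref{weights}, $y\in B$. Subtract from $Y$ an invariant element of $A$ with symbol $y$. This lowers $\deg Y''$, and it preserves $\sigma(Y)$ since $\deg y<\deg t$.

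After finitely many steps we have $\deg Y''\leq\deg t-N$. Then $Yb_j-\tau(b_j)Y$ is an element of $A$ of negative degree, so it is zero for every $j$.
\end{proof}

\subsection{Symbols of central elements}\label{symbols}
Suppose that $A$ has a frame of order $e$, with form $\beta$. For $a\in M$ let $\theta_a$ be the $k$-derivation of $\Frac Z(T)$ given by
\[
\theta_a(x^m)=\beta(a,m)x^m\qquad(m\in L).
\]

\begin{lemma}
If $0\neq z\in Z(Q)$, then $\sigma(z)$ is a quotient of homogeneous elements of $Z(T)$, and $\theta_a(\sigma(z))=0$ for all $a\in M$.
\end{lemma}

\begin{proof}
The set $I=\{b\in A:zb\in A\}$ is a non-zero two-sided ideal. Let $y$ be a non-zero homogeneous element of $\gr I$ with the fewest weights, and let $v$ be one of its weights. For $s\in S$ the element $x^sy-\chi(s,v)yx^s$ of $\gr I$ has fewer weights, so it is zero. Hence $y=x^vh$ with $h\in Z(T)$ homogeneous. For $s$ in the interior of $S$, Lemma~\ref{micro} gives a ring $R'=A_{x^sy}$ which contains $R$ and $z$, with $\gr R'=T[h^{-1}]$. The maps $\tau_a$ and $\pi$ extend to $T[h^{-1}]$, and the common fixed ring of the $\tau_a$ is $Z(T)[h^{-1}]$. This proves the first claim.

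Put $D_a(f)=X_afX_a^{-1}-f$. Each homogeneous element $g\in Z(T)[h^{-1}]$, say of degree $d$, has a lift $\tilde g\in R'$ such that for all $a$
\begin{equation}\label{goodlift}
\deg D_a(\tilde g)\leq d-e\qquad\text{and}\qquad\pi[D_a(\tilde g)]_{d-e}=\theta_a(g).
\end{equation}
Indeed, for $g\in Z(T)$ we replace each $x^m$ by $X_m$ and use $D_a(X_m)=(c(a,m)-1)X_m$. By the Leibniz rule \eqref{goodlift} passes to products and to the inverse of $\tilde h$.

Now let $d=\deg z$ and $g_0=\sigma(z)$. All $D_a(z-\tilde g_0)$ have degree at most $d-e$. So if $z-\tilde g_0$ has degree greater than $d-e$, its symbol $g_1$ is fixed by all $\tau_a$, and we can subtract $\tilde g_1$. Continuing, we reach
\[
z=\tilde g_0+\tilde g_1+\dots+\tilde g_p+z',\qquad \deg g_i<d\ \text{ for }i>0,\qquad\deg z'\leq d-e .
\]
Apply $D_a$, take classes in degree $d-e$, and apply $\pi$. The left side gives zero. The right side gives $\theta_a(g_0)+\pi(\tau_a-1)[z']_{d-e}=\theta_a(g_0)$.
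\end{proof}

Let $\mE\subseteq\Frac Z(T)$ be the subfield generated by the symbols of the non-zero elements of $Z(Q)$.

\begin{corollary}
If $k$ has characteristic zero and $\Frac Z(T)$ is algebraic over $\mE$, then $A$ is unobstructed.
\end{corollary}

\begin{proof}
Otherwise let $\beta$ be the obstruction. Each $\theta_a$ vanishes on $\mE$, and hence on $\Frac Z(T)$. So $\beta(-,w)=0$ for all $w\in L$, contradicting Theorem~\ref{gap}(2).
\end{proof}

\subsection{The theorem on polynomial identities}\label{PI}
\begin{theorem}
Let $A$ be of toric type.
\begin{enumerate}
\item If $A$ is unobstructed then $\gr Z(A)=Z(B)$. If in addition $L$ has finite index in $M$, then $A$ is a finite module over its centre, and $A$ and $B$ both have PI-degree $[M:L]^{1/2}$.
\item If $k$ has characteristic zero and $A$ satisfies a polynomial identity, then $L$ has finite index and $A$ is unobstructed.
\end{enumerate}
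\end{theorem}

\begin{proof}
(1) The centre of $B$ is spanned by the $x^t$ with $t\in S\cap L$. These lift to $Z(A)$ by Proposition~\ref{lift} with $\tau=1$, and the other inclusion is clear. If $L$ has finite index then $B$ is a finite $Z(B)$-module, so $A$ is a finite $Z(A)$-module.

In that case $T$ is a central localisation of $B$, free of rank $[M:L]$ over its centre. Every multilinear identity of $A$ holds in $B$. Conversely, let $P$ be a multilinear identity of $T$. For a frame of order $N$ we have $\deg P(X_{m_1},\dots,X_{m_p})\leq\sum_i\deg m_i-N$. Expanding $a_1,\dots,a_p\in A$ in the frame gives $\deg P(a_1,\dots,a_p)\leq\sum_i\deg a_i-N$. Since $N$ is arbitrary, $P$ holds in $A$. So the PI-degrees agree.

(2) By Posner's theorem $Q$ has finite dimension $p$ over $Z(Q)$. Lift any $p+1$ monomials of $T$ to $Q$, and take the top degree part of a linear relation between the lifts over $Z(Q)$. This shows that the monomials are linearly dependent over $\mE$. Monomials in distinct cosets of $L$ are independent over $\Frac Z(T)$, so $[M:L]\leq p$. Also every $x^w$ with $w\in L$ is algebraic over $\mE$, so Corollary~\ref{symbols} applies.
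\end{proof}

\subsection{Consequences}\label{criteria}
The obstruction can often be excluded without computing it.

\begin{corollary}
An algebra $A$ of toric type is unobstructed in each of the following cases.
\begin{enumerate}
\item We have $n_F(L)\neq\mZ$ for every facet $F$.
\item The field $k$ has characteristic zero, and for every facet $F$ with $n_F(L)=\mZ$ there is a non-zero $z\in Z(A)$ such that $n_F$ is positive on all weights of $\sigma(z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $A$ has an obstruction $\beta$. By Theorem~\ref{gap} there are $w\in L$ and $F$ with $\beta_w\neq0$ and $n_F(w)=-1$. This is impossible in case (1).

In case (2), grade $Z(T)$ by $n_F$ and choose $a\in\ker n_F$ with $\beta_w(a,w)\neq0$. By Proposition~\ref{poles} the lowest component of $\theta_a$ for this grading has degree $-1$ and has the form $x^m\mapsto n_F(m)Px^m$, with $0\neq P\in Z(T)$. It does not kill the lowest component of $\sigma(z)$. So $\theta_a(\sigma(z))\neq0$, contradicting Lemma~\ref{symbols}.
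\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Let $\ell$ be the order of $\zeta$. Then $L=\{m:\Lambda m\equiv0\bmod\ell\}$, so
\[
\ell M\subseteq L\subseteq\ell'M,\qquad\text{where }\ell'=\ell/\gcd(\ell,\det\Lambda)>1 .
\]
Now apply part (1) of the corollary and Theorem~\ref{PI}. The same proof works for every monoid $S$ as in Section~\ref{def}.
\end{proof}

\section{Algebras with a PBW-basis}
In the PBW case the absence of an obstruction can be detected in the centre of $Q$, whether or not the commutation constants are roots of unity. Throughout this section $A$ is of PBW type and $\ve_1,\dots,\ve_n$ is the standard basis of $M$.

\subsection{Lifting automorphisms}\label{autlift}
Call $w\in M$ \emph{resonant} if there are distinct $i,j\leq r$ such that $w_i=w_j=-1$ and $\chi(\ve_l,w)=1$ for all $l\neq i,j$. Since $\chi(w,w)=1$, there is then a scalar $\lambda$ with
\begin{equation}\label{resonance}
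\chi(m,w)=\lambda^{m_i-m_j}\qquad\text{for all }m\in M.
\end{equation}

\begin{lemma}
Let $t\in M$ satisfy $\chi(t,w)=1$ for all resonant $w$. Then $A$ has a diagonalisable filtered automorphism $\tau$ with $\gr\tau=\tau_t$.
\end{lemma}

\begin{proof}
The Hochschild cohomology of $B$ is computed by the Koszul bimodule resolution; see \cite[\S2.5]{MPS} for $r=n$, and localise for the general case. The weight $w$ part of the resulting complex has a basis indexed by the subsets $J\subseteq\{1,\dots,n\}$ with $w+\sum_{j\in J}\ve_j\in S$, placed in degree $|J|$. The differential adjoins an index $l$ to $J$ with coefficient $1-\chi(\ve_l,w)$, up to a non-zero scalar. Every such $J$ contains $I=\{i\leq r:w_i<0\}$, and the complex is exact unless $\chi(\ve_l,w)=1$ for all $l\notin I$.

Let $w$ be a weight of $\mathrm{HH}^2(B)$. Then $|I|\leq2$, and $w_i=-1$ for $i\in I$. If $|I|\leq1$ then $\chi(w,w)=1$ gives $w\in L$. If $|I|=2$ then $w$ is resonant. In both cases $\chi(t,w)=1$.

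Identify $A$ with $B$ as a filtered vector space, and write its product as $\mu_0+\mu_1+\cdots$, where $\mu_0$ is the product of $B$ and $\mu_f$ has degree $-f$. Grade $B$ by the eigenvalues of $\tau_t$. Each Hochschild cochain $\phi$ is uniquely $\phi'+\phi''$, where $\phi'$ preserves this grading and $\phi''$ has no grading-preserving component. This splits the Hochschild complex into two summands. The comparison maps and homotopies between the bar and Koszul resolutions can be chosen $M$-graded, so the second summand has no cohomology in degree $2$.

Suppose that $\mu_i''=0$ for $i<f$. Associativity expresses the coboundary of $\mu_f$ in terms of these $\mu_i$, so $\mu_f''$ is a cocycle. It is therefore the coboundary of a linear map $\phi$ of degree $-f$. Changing the identification of $A$ with $B$ by $1\pm\phi$ removes $\mu_f''$ and does not affect the earlier terms. As $\phi$ vanishes in degrees below $f$, the composite of all these changes is well defined. In the resulting identification $\tau_t$ is an automorphism of $A$.
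\end{proof}

\subsection{The centre of the quotient division algebra}\label{casimir}
\begin{theorem}
Let $A$ be of PBW type over a field of characteristic zero. Then
\[
\trdeg_kZ(Q)\leq\rank L,
\]
with equality if and only if $A$ is unobstructed.
\end{theorem}

\begin{proof}
Order $M$ first by degree and then lexicographically. For $0\neq a\in A$ let $\lw(a)$ be the largest weight of $\sigma(a)$. This extends to a homomorphism $\lw:Q^\times\to M$, and a finite dimensional subspace $V\subseteq Q$ has exactly $\dim V$ leading weights. By Lemma~\ref{symbols}, the group $\Gamma=\lw(Z(Q)^\times)$ lies in $L$. Central elements with linearly independent leading weights are algebraically independent, and so are their symbols.

\smallskip
\emph{Claim 1: $\trdeg_kZ(Q)=\rank\Gamma$.}
Lift the $x^{\ve_i}$ to $X_i\in A$. Consider words in the letters $X_i$ and $X_j^{-1}$, $j>r$. Interchanging two adjacent letters multiplies a word by a scalar and adds words of lower degree, whose length is greater by at most a constant $C$. So a word of length $u$ and degree $d$ is a combination of ordered monomials of length at most $u+Cd$. Consequently, for any finite dimensional $V\subseteq A$, the leading weights of $V^N$ lie in a ball of radius $O(N)$.

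Let $z_1,\dots,z_p\in Z(Q)$ be algebraically independent. Choose $0\neq b\in A$ with all $z_ib\in A$, and let $V$ be the span of $b$ and the $z_ib$. If $P$ is a polynomial of degree at most $N$ then $P(z)b^N\in V^N$. Hence $\Gamma$ has at least $\binom{N+p}{p}$ points in a ball of radius $O(N)$, and so $p\leq\rank\Gamma$. The reverse inequality was noted above.

\smallskip
This proves the inequality of the theorem. If equality holds then $\trdeg_k\mE=\rank L$, and $A$ is unobstructed by Corollary~\ref{symbols}. The converse follows from the next claim. Let $\kappa$ be the order of the torsion subgroup of the finitely generated group generated by the values of $\chi$.

\smallskip
\emph{Claim 2: if $A$ is unobstructed then $\kappa L\subseteq\Gamma$.}
Let $m\in L$. Put $m^-=\sum_{i\leq r}\max(-m_i,0)\ve_i$ and $m^+=m+m^-$, so that $m^\pm\in S$. Let $w$ be resonant, with $i,j,\lambda$ as in \eqref{resonance}. Then $\lambda^{m_i-m_j}=1$. So either $\lambda^\kappa=1$, or $m_i=m_j$ and hence $m_i^-=m_j^-$. In both cases $\chi(\kappa m^-,w)=1$.

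By Lemma~\ref{autlift}, the automorphism $\tau_{\kappa m^-}=\tau_{\kappa m^+}$ has a diagonalisable lift $\tau$. Proposition~\ref{lift} gives $Y_\pm\in A$ with symbols $x^{\kappa m^\pm}$ such that $Y_\pm b=\tau(b)Y_\pm$ for all $b\in A$. Then $Y_-^{-1}Y_+$ is central and has leading weight $\kappa m$.
\end{proof}

\subsection{Sharpness}\label{sharp}
Every weight allowed by Theorem~\ref{gap}(3) really occurs.

\begin{proposition}
Let $n\geq2$ and $S=\mN^r\times\mZ^{n-r}$. There is an obstructed algebra $A$ with $\gr A=B$ if and only if there is $w\in L$ of negative degree such that one or two of $w_1,\dots,w_r$ equal $-1$ and the rest are non-negative.
\end{proposition}

\begin{proof}
Only the construction of $A$ remains. Take $i\leq r$ with $w_i=-1$. Let $j$ be the second such index if there is one, and any index different from $i$ otherwise. Let $B'\subseteq B$ be spanned by the $x^m$ with $m_i=0$. The formula $\partial(x^m)=m_jx^wx^mx^{\ve_i}$ defines a map $B'\to B'$ with
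\[
\partial(ab)=\partial(a)\tau_{-\ve_i}(b)+a\partial(b).
\]
Let $A$ be the Ore extension of $B'$ by an element $X$ of degree $\deg\ve_i$ with $bX=X\tau_{-\ve_i}(b)+\partial(b)$. Since $\deg w<0$ we have $\gr A=B$. The elements $X$ and $x^{\ve_l}$, $l\neq i$, generate a frame of order $-\deg w$ with $\beta(\ve_j,\ve_i)=x^w\neq0$.
\end{proof}

With Theorem~\ref{PI}, this determines in characteristic zero all the algebras $B$ of PBW type whose filtered deformations are all PI.

\section{Specialisation at roots of unity}
The bound $e_0$ does not depend on $\chi$. We now use this to compare the members of a family, and deduce the main theorem.

\subsection{Families}\label{family}
Fix $M$, $S$ and $\deg$. Let $\cO$ be any commutative domain, and let $T_\cO=\bigoplus_{m\in M}\cO x^m$ be a twisted group algebra with structure constants in $\cO^\times$. A \emph{family of toric type} is a filtered $\cO$-algebra $\cA$ with $\gr\cA=\bigoplus_{m\in S}\cO x^m$. For a prime ideal $\fp$ of $\cO$, the fibre $\cA(\fp)$ over the residue field of $\fp$ is of toric type. The generic fibre is $\cA(0)$.

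\begin{theorem}
There is a non-zero $h\in\cO$ such that, for every prime $\fp$ not containing $h$, the algebra $\cA(\fp)$ is unobstructed if and only if $\cA(0)$ is.
\end{theorem}

\begin{proof}
Choose $Y\in\cA$ with symbol $x^s$, where $s$ is in the interior of $S$. Let $R(\fp)$ be the ring $R$ of Section~\ref{micro} for $\cA(\fp)$, and let $\cR$ be the closure of $\bigcup_j\cA Y^{-j}$ in $R(0)$. The proof of Lemma~\ref{micro} works over $\cO$. So $\cR$ is a ring with $\gr\cR=T_\cO$, in which all lifts of the $x^m$ are units. Specialising $aY^{-j}$ does not increase its degree and respects the rule \eqref{ore}. We therefore have a filtered homomorphism $\cR\to R(\fp)$ which induces specialisation on $T_\cO$.

Let $X_1,\dots,X_n$ generate a frame of order $e$ in $R(0)$. Changing them by terms of sufficiently low degree affects neither the order nor the elements $\gamma_{ij}$. So we may take $X_i\in\cA(0)Y^{-j}$ for some $j$, and after inverting an element of $\cO$ we have $X_i\in\cR$. For every $\fp$ their images generate a frame of order $e$ in $R(\fp)$, whose $\gamma_{ij}$ are obtained by specialisation.

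If $\cA(0)$ is unobstructed, take $e>e_0$. Then every $\cA(\fp)$ is unobstructed by Theorem~\ref{gap}(1). If $\cA(0)$ is obstructed, let $e$ be the order of the obstruction. Some central monomial then occurs in some $\gamma_{ij}$, and we invert its coefficient. The monomial remains central in every fibre. So $\cA(\fp)$ has a non-zero form of order $e$, and it is obstructed by Lemma~\ref{indep}.
\end{proof}

\subsection{The dichotomy}\label{dichotomy}
Now let $\cO$ be as in Section~\ref{setting}, let $M=\mZ^n$, and suppose that $\chi(a,b)=q^{a^{\mathsf T}\Lambda b}$.

\begin{corollary}
Let $\cA$ be a family of toric type over $\cO$, with generic fibre $A$.
\begin{enumerate}
\item If $A$ is unobstructed then, for all but finitely many roots of unity $\zeta$, the algebra $\cA(\zeta)$ is finite over its centre and $\gr Z(\cA(\zeta))=Z(\gr\cA(\zeta))$. If the order $\ell$ of such a $\zeta$ is prime to the non-zero elementary divisors of $\Lambda$, the PI-degree is $\ell^{(\rank\Lambda)/2}$.
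\item If $A$ is obstructed, then $\cA(\zeta)$ satisfies a polynomial identity for only finitely many $\zeta$.
\end{enumerate}
\end{corollary}

\begin{proof}
At a root of unity of order $\ell$ the lattice $L$ is the kernel of $\Lambda$ modulo $\ell$. Apply Theorems~\ref{family} and~\ref{PI}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
For the generic fibre we have $L=\ker\Lambda$. By Theorem~\ref{casimir} the inequality holds, and (a) says that the generic fibre is unobstructed. The corollary shows that (a) implies (c) and that (b) implies (a). Finally (c) clearly implies (b).
\end{proof}

\subsection{Examples}\label{examples}
1. Let $A$ be generated by $E,F,K^{\pm1}$ with relations
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=P(K),
\]
where $q\in k^\times$ and $P$ is a Laurent polynomial. Give $E$ and $F$ degree $1$, so that $e_0=2$. The generators give a frame of order $2$. Its form vanishes exactly when $P$ has no term $K^j$ with $q^{2j}=1$, so this is the condition for $A$ to be unobstructed. Taking $P=K^\ell$ shows that the finite set of exceptions in Theorem~\ref{mainA} depends on the lower order terms.

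2. For $U_q(\mg)$ the corank of $\Lambda$ is the rank of $\mg$, as follows from the calculations in \cite{DCP}. Condition (a) of Theorem~\ref{mainA} is therefore supplied by the Harish-Chandra centre. We recover the finiteness theorem of \cite{DCK} for almost all roots of unity, odd or even, without computing any power of a root vector.

3. Suppose that $r=n\geq3$, that all $d_i$ are positive, and that $\ker\Lambda$ is spanned by $(1,\dots,1)$. This is the non-degeneracy condition used in \cite{MPS} to construct quantum projective spaces. Only finitely many $w\in M$ of negative degree have the shape described in Proposition~\ref{sharp}, and none lies in $\ker\Lambda$. So, at every root of unity of sufficiently large order, \emph{all} filtered deformations of the skew polynomial algebra are finite over their centres.

4. Consider the $\mC[q^{\pm1}]$-algebra generated by $x$, $v$, $y^{\pm1}$ and $(1\pm x)^{-1}$, with
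\[
xv=vx,\qquad yxy^{-1}=qx,\qquad yvy^{-1}=v\,\frac{1+x}{1-x}.
\]
At a root of unity of order $\ell$ it is a skew Laurent extension of a commutative domain. Conjugation by $y^\ell$ multiplies $v$ by $(1-(-x)^\ell)/(1-x^\ell)$. So the specialisation is PI exactly when $\ell$ is even, and the dichotomy fails.

\section{Frobenius and Calabi-Yau extensions}
We end by combining the large centre with the PBW-basis, as in \cite{BGS}. This gives the Frobenius property and the Nakayama automorphism for the whole class.

\subsection{The central subalgebra and the functional}\label{functional}
Let $A$ be unobstructed of PBW type, and suppose that the values of $\chi$ generate a finite group, of order $\ell$. In characteristic zero these hypotheses just say that $A$ is PI. Write $x_j=x^{\ve_j}$, choose lifts $X_j\in A$, and put $\delta=\ve_1+\dots+\ve_r$.

By Theorem~\ref{PI} there are $z_j\in Z(A)$ with symbols $x_j^\ell$. They generate a regular central subalgebra
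\[
\Zo=k[z_1,\dots,z_r,z_{r+1}^{\pm1},\dots,z_n^{\pm1}].
\]
Passing to $\gr A$ shows that $A$ is a free filtered $\Zo$-module on the ordered monomials $X^u$ with $0\leq u_j<\ell$. Let $\Phi:A\to\Zo$ take the coefficient of $X_1^{\ell-1}\cdots X_r^{\ell-1}$.

Recall from \cite[2.1, 2.2]{BGS} that $\Phi$ makes $A$ a \emph{free Frobenius extension} of $\Zo$ if the pairing $(a,b)\mapsto\Phi(ab)$ is perfect. The \emph{Nakayama automorphism} $\nu$ is then defined by $\Phi(ab)=\Phi(\nu(b)a)$, and the extension is \emph{symmetric} if $\nu$ is inner.

\begin{lemma}
A filtered automorphism $\psi$ of $A$ which fixes $Z(A)$ pointwise and satisfies $\gr\psi=1$ is the identity.
\end{lemma}

\begin{proof}
Otherwise the leading part of $\psi-1$ is a non-zero derivation of $B$ of negative degree, which kills $\gr Z(A)=Z(B)$. Take a non-zero component of it, of weight $w$, and extend this component to $T$. It has the form $x^m\mapsto\varphi(m)x^wx^m$, where $\varphi(a+b)=\varphi(a)+\chi(a,w)\varphi(b)$. If $w\in L$, then $\varphi$ is additive and vanishes on $\ell M$. It is then zero, as $\ell$ is invertible in $k$. So $w\notin L$, and as in Section~\ref{indep} the component is a multiple of $[x^w,-]$. Since it preserves $B$, Lemma~\ref{weights} with $t=0$ gives $w\in S$. This contradicts $\deg w<0$.
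\end{proof}

\subsection{The Nakayama automorphism}\label{frobenius}
\begin{theorem}
Keep the hypotheses of Section~\ref{functional}.
\begin{enumerate}
\item The functional $\Phi$ makes $A$ a free Frobenius extension of $\Zo$, of rank $\ell^n$.
\item There is a normal element $\Omega\in A$ with symbol $x^\delta$, and $\nu(a)=\Omega^{-1}a\Omega$ for all $a\in A$.
\item The extension is symmetric if and only if $\delta\in L+\mZ\ve_{r+1}+\dots+\mZ\ve_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This also follows from \cite{LT}, but the argument is short. The entry $\Phi(X^uX^v)$ of the Gram matrix has degree at most $\deg u+\deg v-(\ell-1)\deg\delta$. Its class in that degree is the corresponding entry for $B$. The Gram matrix for $B$ has exactly one non-zero entry in each row and column, where $u+v\equiv-\delta\bmod\ell$, and these entries are units of degree zero. Hence the Gram determinant for $A$ has degree at most zero and equals that for $B$. So it is a unit.

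(2) By \eqref{resonance} we have $\chi(\delta,w)=1$ for every resonant $w$. So $\Omega$ exists by Lemma~\ref{autlift} and Proposition~\ref{lift}. Since the graded pairing on $B$ is non-degenerate, $\nu$ preserves degrees and $\gr\nu$ is the Nakayama automorphism of $B$. If $u+v\equiv-\delta\bmod\ell$ then $x^ux^v=\chi(\delta,v)^{-1}x^vx^u$, so $\gr\nu=\tau_\delta^{-1}$. It is immediate from its definition that $\nu$ fixes $Z(A)$. Now apply Lemma~\ref{functional} to $a\mapsto\Omega\nu(a)\Omega^{-1}$.

(3) The units of $A$ have degree zero. So they are the non-zero multiples of the $x^u$ with $u\in\mZ\ve_{r+1}+\dots+\mZ\ve_n$. By Lemma~\ref{functional}, $\nu$ is conjugation by $x^{-u}$ if and only if $\tau_\delta=\tau_u$, that is, if and only if $\delta-u\in L$.
\end{proof}

\subsection{Consequences}
Let $k=\mC$. We use the criterion of Iyama and Reiten in the form given in \cite[2.4]{BGS}. An algebra which is finite and projective over a regular central domain $\Zo$ of dimension $n$ is a Calabi-Yau $\Zo$-algebra of dimension $n$ if and only if it has finite global dimension and is isomorphic to its $\Zo$-dual as a bimodule. An algebra of PBW type has finite global dimension because $B$ does \cite[Corollary 7.6.18]{MR}. Theorems~\ref{PI} and~\ref{frobenius} therefore give the following.

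\begin{corollary}
Let $A$ be a complex algebra of PBW type which satisfies a polynomial identity.
\begin{enumerate}
\item For every maximal ideal $\mathfrak m$ of $\Zo$, the algebra $A/\mathfrak mA$ is Frobenius of dimension $\ell^n$.
\item The algebra $A$ is a Calabi-Yau $\Zo$-algebra if and only if $\delta\in L+\mZ\ve_{r+1}+\dots+\mZ\ve_n$. In that case every $A/\mathfrak mA$ is symmetric.
\end{enumerate}
\end{corollary}

\begin{remark}
For $U_\epsilon(\mg)$ one has $\delta\in L$. For the quantum Borel, $\tau_\delta^{-1}$ fixes the root vectors and multiplies $K_\lambda$ by $\epsilon^{(2\rho,\lambda)}$. This agrees with \cite[Theorems 6.5 and 7.2]{BGS}.
\end{remark}

\end{document}
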